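# Guarding Monotone Polygons is Weakly APX-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monotone polygon is the region between two terrains. Guarding one terrain admits a PTAS, whereas guarding a simple polygon does not, unless P = NP. Krohn and Nilsson showed that vertex guarding a monotone polygon is NP-hard, but neither an approximation scheme nor a constant-factor lower bound was known.

We prove that guarding a monotone polygon from its vertices, or from its boundary, is APX-hard, even if the polygon is orthogonal. The proof combines a linear-size geometric construction with a PCP theorem for graphs formed by a constant number of order-preserving maps.

Our polygons have exponentially large coordinates, and we show that large coordinates are necessary. With $n$ vertices and $b$-bit coordinates, a $(1+\varepsilon)$-approximation can be computed in time $n^{O(b/\varepsilon+1/\varepsilon^2)}$, for vertex, boundary and point guards. For polynomially bounded coordinates, this is a quasi-polynomial time approximation scheme.

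## 1 Introduction

A *terrain* is a simple polygonal chain whose vertices have non-decreasing $x$-coordinates. A simple polygon $P$ is *monotone* if its boundary consists of two terrains, the *floor* and the *ceiling*. It is *orthogonal* if its edges are alternately horizontal and vertical. Two points *see* each other if the segment joining them lies in the closed region $P$.

The art gallery problem asks for the fewest guards that together see $P$. We borrow the names that Bonnet and Giannopoulos [6] use for terrains. In the *discrete variant* the guards stand at vertices, and in the *continuous variant* they stand anywhere on the boundary. The *graphic variant* is Dominating Set in the visibility graph of the vertices. In the *point variant*, the guards stand anywhere in $P$. We call a problem APX-hard if it is NP-hard to approximate within some constant factor larger than 1.

**Monotone graphs.** A partial map $\pi$ on a linearly ordered set is *increasing* if $u<v$ implies $\pi(u)<\pi(v)$ on its domain. A *$D$-monotone graph* is given by an ordered vertex set and increasing partial maps $\pi_1,\dots,\pi_D$ without fixed points. Its edges are the pairs $v\pi_a(v)$. Such graphs can be expanders.

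**Theorem 1** (Bourgain and Yehudayoff [7]). *There are constants $D_0$ and $c>0$ such that, for every $R$, one can compute in time $R^{O(1)}$ a $D_0$-monotone graph on $R$ vertices in which every set $S$ of at most $R/2$ vertices has at least $c|S|$ neighbours outside $S$.*

Their construction is for all large $R$. For the remaining values, a path will do.

**Proof checking.** Distances between strings, or between functions, are relative Hamming distances. The distance to the empty set is 1. We need assignment testers, introduced in [4, 9], and a low-degree test.

**Theorem 2** (Dinur [8]). *There are constants $s$ and $\gamma\in(0,1]$, and a polynomial-time algorithm that turns a Boolean circuit $C$ with input $y$ into a list of constraints, each on $s$ bits of $y$ and of an auxiliary string, with the following properties. If $C(y)=1$, some auxiliary string satisfies all the constraints. For every $y$ and every auxiliary string, the fraction of violated constraints is at least $\gamma\cdot\mathrm{dist}(y,C^{-1}(1))$.*

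**Theorem 3** (Friedl and Sudan [15]). *There is a constant $c_0\ge2$ with the following property. Let $p\ge c_0d$ be a prime and $f:\mathbb Z_p^m\to\mathbb Z_p$. Let $\delta$ be the average, over $y,v\in\mathbb Z_p^m$, of the distance from $\lambda\mapsto f(y+\lambda v)$ to the univariate polynomials of degree at most $d$. Then $f$ is within distance $10\delta$ of a polynomial of total degree at most $d$.*

They prove the bound $2\delta$ for $\delta\le1/10$, and the statement is trivial otherwise.

**Related work and open questions for monotone polygons.** Guarding a terrain is NP-hard by King and Krohn [19], and remains so for orthogonal terrains by Bonnet and Giannopoulos [6]. Both reductions start from a planar problem. Planarity also underlies the local-search PTAS of Gibson et al. [17], which runs in time $n^{O(1/\varepsilon^2)}$ for finite sets of candidate guards and targets on a terrain. That scheme was extended to continuous terrain guarding [16] and to guarding the boundary of a weakly visible polygon from its vertices [2]. Katz [18] asked which other families of polygons admit a PTAS for vertex guards.

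In simple polygons the art gallery problem is APX-hard [13]. Reductions of this kind use narrow spikes that can be aimed anywhere. A monotone polygon has no such spikes, since each of its points sees its whole vertical section. For monotone polygons, Krohn and Nilsson [20] proved that the discrete variant is NP-hard, and gave a constant-factor approximation for the point variant.

**Open question.** *Does the approximation scheme for one terrain extend to monotone polygons?*

**Results and organization.** We show that the answer depends on the size of the coordinates. In general, it is negative unless P = NP.

**Theorem 4.** *The discrete, continuous and graphic variants are APX-hard in orthogonal monotone polygons. For the first two, this also holds if only the boundary has to be seen.*

The hard instances have integer coordinates of $O(n\log n)$ bits. With short coordinates there is an approximation scheme.

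**Theorem 5.** *In a monotone polygon with $n$ vertices and $b$-bit integer coordinates, the discrete, continuous and point variants can be approximated within $1+\varepsilon$ in time $n^{O(b/\varepsilon+1/\varepsilon^2)}$, for every $\varepsilon\in(0,1]$.*

Hence these variants are not APX-hard for coordinates of polylogarithmic length, unless NP has quasi-polynomial time algorithms. This is the sense of "weakly" in the title.

In Section 2 we derive Theorem 4 from the following statement, where $\alpha$ denotes the independence number.

**Theorem 6.** *There are constants $D$ and $\varepsilon>0$ such that, given a $D$-monotone graph $G$ on $n$ vertices and an integer $t$, it is NP-hard to distinguish $\alpha(G)\ge t$ from $\alpha(G)\le t-\varepsilon n$.*

Theorem 6 is proved in Section 3. Routing the edges of an arbitrary graph through a sorting procedure would give a monotone graph, but would shrink the gap by a logarithmic factor. We instead keep track of the order throughout the construction of a PCP. We know of no published proof of Theorem 6. The closest work is that of Bonnet, Dumas and Duron [5] on the hardness of Independent Set in the larger class of graphs of bounded twin-width. Theorem 5 is proved in Section 4, which can be read independently.

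## 2 Guarding Orthogonal Monotone Polygons is APX-hard

Our polygon is a rectangular *room* with a *horn* on each side. Each variable corresponds to a guard who stands either on the ceiling or on the floor of the room. Each horn sends thin beams to these guards and implements one increasing map. We first reduce the number of maps to two.

**Directed cuts.** For a digraph $\Delta$, let $\mathrm{dicut}(\Delta)$ be the maximum number of arcs leaving a set of vertices. Call a digraph on an ordered vertex set *tame* if

- its arcs form two nonempty classes, each consisting of the pairs $(v,\pi(v))$ of an increasing partial map $\pi$, and
- every vertex has in-degree at most 1 or out-degree at most 1.

The next construction is a variation on Kannan's unraveling, as used in [10].

**Lemma 7.** *Let $G$ be a $D$-monotone graph on $n$ vertices, and let $m\ge1$ be the total size of the domains of its maps. One can compute in polynomial time a tame digraph $\Delta$ with $O(Dn)$ vertices and arcs such that $\mathrm{dicut}(\Delta)=\alpha(G)+2Dn+2m$.*

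*Proof.* Take copies $A_0,\dots,A_{4D+1}$ of $V(G)$ and, for each $a\in[D]$, copies $Z_a,S_a,T_a$ of the domain of $\pi_a$. Each copy is ordered as in $G$. List first $A_0$, then
$$A_{4a-3},\ Z_a,\ S_a,\ A_{4a-2},\ T_a,\ A_{4a-1},\ A_{4a}\qquad\text{for }a=1,\dots,D,$$
and finally $A_{4D+1}$. The first class consists of the arcs $A_i(v)\to A_{i+1}(v)$ and $S_a(v)\to T_a(v)$. The second class consists of
$$Z_a(v)\to S_a(v),\qquad S_a(v)\to A_{4a-2}(v),\qquad T_a(v)\to A_{4a}(\pi_a(v)).$$
In each class, the heads come in the same order as the tails. Only the vertices $S_a(v)$ have out-degree more than 1, and their in-degree is 1. So $\Delta$ is tame.

The number of arcs leaving a set with indicator $x$ is $\sum_{u\to v}x_u(1-x_v)$. To maximize it, we may set $x=1$ on every $Z_a$ and $x=0$ on $A_{4D+1}$. Let $H$ be the undirected graph underlying the rest of $\Delta$. The sum becomes
$$m+\sum_{v\in V(H)}x_v-\sum_{uv\in E(H)}x_ux_v,$$
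whose maximum is $m+\alpha(H)$. It remains to show that $\alpha(H)=\alpha(G)+2Dn+m$.

Let $I$ be independent in $G$. On the path $A_0(v),\dots,A_{4D}(v)$, take the $2D+1$ even positions if $v\in I$, and the $2D$ odd positions otherwise. Add $T_a(v)$ if $v\in I$, and $S_a(v)$ otherwise. This is an independent set of $H$ of size $|I|+2Dn+m$.

Conversely, let $J$ be independent in $H$. Let $I$ be the set of those $v$ whose path has all its even positions in $J$. Every other path has at most $2D$ vertices in $J$. Let $e$ count the pairs $(a,v)$ with $v,\pi_a(v)\in I$. For such a pair, $J$ contains neither $S_a(v)$ nor $T_a(v)$. Hence $|J|\le 2Dn+|I|+m-e\le 2Dn+m+\alpha(G)$. ∎

**The polygon.** Let $\Delta$ be a tame digraph on $[N]$ with $M$ arcs. Put
$$\tau=\frac1{10(N+1)},\qquad \eta=\frac\tau2,\qquad K=\frac{30}\tau,\qquad s_i=1+10i\tau,\qquad \rho_j=(2K)^{j-N-2}.$$
The polygon $P$ is a union of axis-parallel rectangles, called *columns*, placed side by side. All of them meet the $x$-axis in their interior, so $P$ is orthogonal and monotone.

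The left horn has one gadget for each arc of the first class. List these arcs by decreasing tail, and therefore by decreasing head. Let $(u,v)$ be the $j$-th arc, and write $\rho=\rho_j$. Its gadget consists of the following six columns. **All entries are in units of $\rho$.**

| column | $x$-range | floor | ceiling |
|---|---|---|---|
| corridor | $[1/2,\,1]$ | $-2$ | $2$ |
| shaft | $[1,\,1+\eta]$ | $-9$ | $9$ |
| hall | $[1+\eta,\,2]$ | $-6+\eta$ | $6-\eta$ |
| cell | $[2,\,3]$ | $-6$ | $6$ |
| gate | $[3,\,4]$ | $-6+1/(s_u+\tau)$ | $6-1/(s_v+\tau)$ |
| barrel | $[4,\,K]$ | $-K/(s_v-\tau)$ | $K/(s_u-\tau)$ |

Since $K\rho_j=\rho_{j+1}/2$, each gadget starts where the previous one ends. There are at most $N$ gadgets, so $\rho\le(2K)^{-2}$. We name four vertices of the gadget:
$$z=(\rho,-9\rho),\qquad g=(\rho,-2\rho),\qquad w=(2\rho,-6\rho),\qquad w'=(2\rho,6\rho).$$
The view from $w$ is limited from below by the floor of the gate, and from above by the ceiling of the barrel. What remains is a thin beam aimed at $(s_u,1)$. Symmetrically, $w'$ sends a beam to $(s_v,-1)$.

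For the right horn, rename each vertex $i$ as $N+1-i$, build a left horn from the second class, and reflect it in the line $x=3/2$. As $3-s_{N+1-i}=s_i$, everything we prove about the left horn applies to the right horn.

The room fills the $x$-range between the horns. It has floor $-1$ and ceiling $1$, except for one shaft $[s_i,s_i+\eta]\times[-2,2]$ for each $i\in[N]$. Let $z_i=(s_i,-2)$.

The polygon has $O(N)$ vertices, and its coordinates have a common denominator $2^{O(N\log N)}$. It can be computed in polynomial time.

We define pairwise disjoint subsets of the boundary, called *zones*. For the gadget of an arc $a$, the zone $Y_a$ is given by $\rho\le x<2\rho$, and the zone $W_a$ by $2\rho\le x\le K\rho$ (reflected in the right horn). For $i\in[N]$, the zones $U_i^+$ and $U_i^-$ are given by $|x-s_i|\le3\tau$, with $y\ge1$ and $y\le-1$ respectively.

**Lemma 8.** *A boundary point that sees $z_i$ lies in $U_i^+\cup U_i^-$. In the gadget of $a=(u,v)$, a boundary point that sees $z$, $w$ or $w'$ lies in $Y_a$, in $W_a\cup U_u^+$ or in $W_a\cup U_v^-$, respectively.*

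*Proof.* Assume the gadget is in the left horn. None of the four vertices sees a point with a smaller abscissa. A segment from $z_i$ that leaves its shaft has slope at least $1/\eta$, so it ends by abscissa $s_i+3\eta$. A segment from $z$ that leaves its shaft has slope at least $3/\eta$, so it ends by abscissa $(1+5\eta)\rho<2\rho$.

Suppose that $w$ sees a boundary point $p$ with abscissa larger than $K\rho$. The segment $wp$ rises, and we write its line as $x-2\rho=\lambda(y+6\rho)$. It clears the floor of the gate, so $\lambda\le s_u+\tau$. It clears the ceiling of the barrel, so $(K-2)/\lambda-6\le K/(s_u-\tau)$. This gives
$$\lambda\ \ge\ (s_u-\tau)\frac{K-2}{K+12}\ \ge\ s_u-\tau-\frac{28}K\ \ge\ s_u-2\tau .$$
For $x\ge K\rho$, the segment therefore satisfies $0<y<x/(s_u-2\tau)$.

In every later gadget of the horn, the ceiling lies above the line $y=x/(s_u-2\tau)$. For the first five columns, the ceiling even lies above $y=x$. For the barrel, this holds because the tail $u'$ of a later arc satisfies $s_{u'}\le s_u-10\tau$.

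So, beyond abscissa $K\rho$, the line stays in the interior of $P$ until it reaches height 1. This happens at abscissa $\lambda+(2+6\lambda)\rho\in[s_u-2\tau,s_u+2\tau]$. From there it can only continue inside the shaft of $u$. Thus $p\in U_u^+$. The argument for $w'$ is symmetric. ∎

**Lemma 9.** *Let $k=N+2M-\mathrm{dicut}(\Delta)$. At least $k$ boundary guards are needed to see the vertices of $P$, and $k+4$ vertex guards suffice to see all of $P$.*

*Proof.* Consider boundary guards that see all the vertices. Let $S^+$ (resp. $S^-$) be the set of those $i$ with a guard in $U_i^+$ (resp. $U_i^-$). By Lemma 8, $S^+\cup S^-=[N]$, every $Y_a$ contains a guard, and $W_a$ contains a guard unless $a\in S^+\times S^-$. So the number of guards is at least
$$M+|S^+|+|S^-|+|\{a : a\notin S^+\times S^-\}|.$$
If a vertex lies in both sets, remove it from $S^+$ when its out-degree is at most 1, and from $S^-$ otherwise. By tameness, the expression does not increase. Once the sets are disjoint, it is at least $k$.

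For the upper bound, let $S$ be a set with $\mathrm{dicut}(\Delta)$ outgoing arcs. Place guards

- at $(s_i,1)$ for $i\in S$, and at $(s_i,-1)$ for $i\notin S$;
- at $g$ in every gadget;
- at $w$ in the gadget of every arc that does not leave $S$;
- at the two leftmost and the two rightmost vertices of $P$.

These are $k+4$ vertices. The first group sees the room and its shafts. We now check a gadget of the left horn, with arc $(u,v)$.

*Gate and barrel.* Let $p$ be a point of one of them with $y(p)\ge0$, and consider the segment from $p$ to the guard $(3-\rho_1/2,-2\rho_1)$. Every floor has height at most $-2\rho_1$. To the right of $p$, the ceilings of the left horn and of the room have height at least $y(p)$. Finally, the segment lies below the line $y=(3-x)/2$, and the ceiling of the right horn lies above that line. So the guard sees $p$. Points with $y(p)\le0$ are seen from $(3-\rho_1/2,2\rho_1)$ in the same way.

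*Corridor, shaft and hall.* We use units of $\rho$. The guard $g$ lies in the corridor, in the shaft, and in the rectangle $[1,3]\times[-6+\eta,6-\eta]\subseteq P$. So it sees all three.

*Cell.* Still in units of $\rho$, a segment from $g$ to a point of the cell with $x\ge2+\eta$ crosses the line $x=2$ at a height in
$$\Big[-2-\frac4{1+\eta},\ -2+\frac8{1+\eta}\Big]\subseteq[-6+\eta,\ 6-\eta].$$
Hence $g$ sees the cell, except possibly for the two corner squares of side $\eta\rho$ at $w$ and $w'$. If the arc does not leave $S$, the guard at $w$ sees both squares.

Otherwise there are guards at $(s_u,1)$ and $(s_v,-1)$. A segment from the square at $w$ to $(s_u,1)$ has slope at least $1/s_u$. At abscissa $3\rho$ its height is at least
$$-6\rho+\frac{(1-\eta)\rho}{s_u}\ \ge\ -6\rho+\frac{\rho}{s_u+\tau}.$$
So it clears the floor of the gate, and all later floors, which are lower. It also lies below the line $y=x/s_u$, and hence below every ceiling on its way. Thus $(s_u,1)$ sees the square at $w$. Symmetrically, $(s_v,-1)$ sees the square at $w'$. ∎

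*Proof of Theorem 4.* Take an instance $(G,t)$ of Theorem 6. We may assume that $n$ is large and that $G$ has an edge. Lemmas 7 and 9 give a polygon and an explicit integer $B=O(n)$ such that the optimum of each variant in the statement lies between $B-\alpha(G)$ and $B-\alpha(G)+4$. It is therefore NP-hard to tell whether this optimum is at most $B-t+4$ or at least $B-t+\varepsilon n$. The ratio of these two values is $1+\Omega(1)$. ∎

## 3 A PCP Theorem on Monotone Graphs

We follow the pattern of proof composition [1], in its robust form [4, 9]. The additional requirement is that all queries be obtained from one random point by triangular translations. At the end, these translations are unrolled into increasing maps.

**Shift systems.** A *tower* of *height* $r$ is a product $X=\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_r}$. A *shift* of $X$ is a map $\sigma$ of the form
$$\sigma(x)_i=x_i+c_i(x_1,\dots,x_{i-1}),$$
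where the $c_i$ are arbitrary functions. The shifts form a group of permutations of $X$.

A *shift system* $\mathcal S$ consists of a tower $X$, an alphabet $\Sigma$, an arity $q$, a set $\mathbb Z_R$ of *seeds*, and

- shifts $\sigma_{\nu,1},\dots,\sigma_{\nu,q}$ for every seed $\nu$, given by tables;
- a set $C_{\nu,x}\subseteq\Sigma^q$ for every seed $\nu$ and every $x\in X$, given by a circuit.

Its *width* is the maximum of $|\Sigma|$, $q$ and the sizes of the circuits. The *view* of an assignment $A:X\to\Sigma$ at $(\nu,x)$ is the word $(A(\sigma_{\nu,i}(x)))_{i\le q}$. We define $\mathrm{gap}(\mathcal S)$ as the minimum, over $A$, of the average distance from the view at $(\nu,x)$ to $C_{\nu,x}$.

The next lemma reduces the width. Usually, a bit stored in a polynomial is read along a random line through a fixed point, which is not a translation-invariant procedure. We store the bits at infinity instead, and read them along random lines with a fixed direction.

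**Lemma 10.** *There is an integer $c_1$ with the following property. Let $\mathcal S$ be a shift system of width $k\ge2$, with tower $X$ and $R$ seeds, and let $N=k^{c_1}$. Let $m,d\ge1$ satisfy $\binom{m+d-1}{d}\ge N$, and let $p\ge c_0d$ be a prime. In time polynomial in $p^m$ and in the size of $\mathcal S$, one can construct a shift system $\mathcal S'$ such that*

1. *its tower is $\mathbb Z_R\times X\times\mathbb Z_p^m$, its width is $p^{O(1)}$, and the first shift of every seed is the identity;*
2. *$\mathrm{gap}(\mathcal S')=0$ if $\mathrm{gap}(\mathcal S)=0$, and $\mathrm{gap}(\mathcal S')\ge\mathrm{gap}(\mathcal S)/c_1$ in all cases.*

*Proof.* **Step 1: tests that read few bits.** Let $E:\Sigma\to\{0,1\}^\ell$ be a Hadamard code, with $\ell\le2k$ and distance $1/2$. Let $X_1=\mathbb Z_R\times X$. For each $\xi\in X_1$, apply Theorem 2 to a circuit accepting exactly the strings $E(a_1)\cdots E(a_q)$ with $a\in C_\xi$. Repeat constraints cyclically so that all the lists have the same length. This costs a factor 2 in $\gamma$.

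To each $\xi$ we attach a *block* of $N$ bits. It holds words $y_{\xi,1},\dots,y_{\xi,q}\in\{0,1\}^\ell$ and the auxiliary string, which fit if $c_1$ is large. For $\xi=(\nu,x)$, call $y_{\xi,i}$ a *copy* of the point $\sigma_{\nu,i}(x)$. Each point of $X$ has exactly one copy for each pair $(\nu,i)$.

Let $\omega$ range over the tuples consisting of a constraint index, indices $i,i'\in[q]$, a position in $[\ell]$, and an offset $\theta\in\mathbb Z_R$. For $\xi=(\nu,x)$, the test $(\omega,\xi)$ checks the chosen constraint in block $\xi$. It also checks that $y_{\xi,i}$ and $y_{\xi',i'}$ agree at the chosen position, where
$$\xi'=\big(\nu+\theta,\ \sigma_{\nu+\theta,i'}^{-1}(\sigma_{\nu,i}(x))\big).$$
For uniform $(\omega,\xi)$, these two words are independent uniform copies of a uniform point of $X$.

For fixed $\omega$, the map $\xi\mapsto\xi'$ is a shift of $X_1$. So the test reads $t=s+2$ bits, and its $h$-th bit is at some position $j_h(\omega,\xi)\in[N]$ of block $\psi_{\omega,h}(\xi)$, where $\psi_{\omega,h}$ is a shift.

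If $\mathrm{gap}(\mathcal S)=0$, the blocks can be filled so that all tests pass. Conversely, suppose that some blocks fail a fraction $\mu$ of the tests. Let $\delta_\xi$ be the distance from $y_{\xi,1}\cdots y_{\xi,q}$ to the encoded words of $C_\xi$. By Theorem 2, the average of $\delta_\xi$ is at most $\mu/\gamma$.

For each $z\in X$, choose a copy $y_z^*$ with minimum average distance to the copies of $z$. The distance from a copy to the chosen copy of its point is then at most $\mu$ on average. Let $A(z)$ be a symbol whose codeword is nearest to $y^*_z$. Every other codeword is at distance at least $1/4$ from $y_z^*$. Hence the distance from the view of $A$ at $\xi=(\nu,x)$ to $C_\xi$ is at most
$$4\Big(\delta_\xi+\frac1q\sum_i\mathrm{dist}\big(y_{\xi,i},\,y^*_{\sigma_{\nu,i}(x)}\big)\Big).$$
Averaging gives
$$\mathrm{gap}(\mathcal S)\le8\mu/\gamma.\tag{1}$$

**Step 2: reading bits by shifts.** Since $d<p$, the $\binom{m+d-1}d$ monomials of degree $d$ are linearly independent as functions on $\mathbb Z_p^m$. By Gaussian elimination we find $v_1,\dots,v_N\in\mathbb Z_p^m$ at which a homogeneous polynomial of degree $d$ can take any prescribed values. For a polynomial $f$ of degree at most $d$, let $f^{(d)}$ be its homogeneous part of degree $d$. For every $y$, the coefficient of $\lambda^d$ in $f(y+\lambda v)$ is $f^{(d)}(v)$.

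The system $\mathcal S'$ has tower $X_1\times\mathbb Z_p^m$ and alphabet $\mathbb Z_p$. Its seeds are the pairs $(\omega,v)$ with $v\in\mathbb Z_p^m$, numbered arbitrarily. At the point $(\xi,y)$ it reads $t+1$ lines, parametrized by $\lambda\in\mathbb Z_p$:
$$(\xi,\ y+\lambda v)\qquad\text{and}\qquad\big(\psi_{\omega,h}(\xi),\ y+\lambda v_{j_h(\omega,\xi)}\big)\quad\text{for }h\in[t].$$
Each of these $(t+1)p$ queries is a shift, and the first one, with $\lambda=0$, is the identity.

A view is accepted if two conditions hold. First, every line carries a polynomial of degree at most $d$ in $\lambda$. Second, the test $(\omega,\xi)$ passes when its $h$-th bit is taken to be 1 exactly if the coefficient of $\lambda^d$ on line $h$ is nonzero. A circuit of size $p^{O(1)}$ checks this.

If some blocks pass all the tests, assign to $\{\xi\}\times\mathbb Z_p^m$ a homogeneous polynomial of degree $d$ whose value at $v_j$ is bit $j$ of block $\xi$. Then every view is accepted.

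Conversely, let $B$ be an assignment attaining $\zeta=\mathrm{gap}(\mathcal S')$. On average, the first line of a view is within $(t+1)\zeta$ of a polynomial of degree at most $d$. By Theorem 3, there are polynomials $f_\xi$ of degree at most $d$ such that $F(\xi,y)=f_\xi(y)$ is within $10(t+1)\zeta$ of $B$. Shifts are bijections, so the views of $F$ are at average distance at most $11(t+1)\zeta$ from accepted views.

Set bit $j$ of block $\xi$ to 1 exactly if $f_\xi^{(d)}(v_j)\neq0$. If these blocks fail the test $(\omega,\xi)$, then any accepted view must replace one of the line polynomials of $F$ by another one. This changes at least $p-d\ge p/2$ of the $(t+1)p$ symbols. So the blocks fail a fraction $\mu\le22(t+1)^2\zeta$ of the tests, and (1) completes the proof. ∎

**Lemma 11.** *There is a constant $\varepsilon_0>0$ and a polynomial-time algorithm that maps a SAT formula of size $n$ to a shift system of width $O(1)$ and height $O(\log n/\log\log n)$, in which the first shift of every seed is the identity. The gap is $0$ if the formula is satisfiable, and at least $\varepsilon_0$ otherwise.*

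*Proof.* Start with a cyclic group indexing the variables, a binary alphabet, and one seed whose shifts are all the rotations. Accept a view if it is the corresponding rotation of a satisfying assignment. The width is $n^{O(1)}$, and the gap is 0 or 1 according to satisfiability.

Apply Lemma 10 twice. Each time, take $L=\lceil\log N\rceil$, $d=L^2$, $m=1+\lceil L/\log L\rceil$, and a prime $p=\Theta(d)$. These parameters satisfy
$$\binom{m+d-1}{m-1}\ge\Big(\frac d{m-1}\Big)^{m-1}\ge L^{m-1}\ge N\qquad\text{and}\qquad p^m=N^{O(1)}.$$
The width drops to $(\log n)^{O(1)}$, and then to $(\log\log n)^{O(1)}$.

Apply the lemma a third time with $d=1$, $m=N$ and a constant $p$. Now $p^m=n^{o(1)}$ and the width becomes constant. The three rounds add $O(\log n/\log\log n)$, $O(\log\log n)$ and $(\log\log n)^{O(1)}$ to the height. ∎

*Proof of Theorem 6.* Take the system of Lemma 11, with tower $X$ of height $r$.

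**Unrolling the shifts.** A shift fails to be increasing only because coordinates wrap around. Let $\varepsilon_1=\varepsilon_0/(4q+1)$ and $M=\lceil4r^2/\varepsilon_1\rceil$, and put
$$\tilde X=X\times\mathbb Z_M^r,\qquad U=\{0,\dots,2r-1\}^r.$$
Both sets have polynomial size, since $r^{O(r)}=n^{O(1)}$. Using least nonnegative residues, identify $(x,e)\in\tilde X$ with the integer vector $(x_i+n_ie_i)_{i\le r}$, and order these vectors lexicographically. Call $(x,e)$ *inner* if $e_i<M-2r$ for all $i$. The fraction of points that are not inner is at most $2r^2/M\le\varepsilon_1/2$.

For a shift $\sigma$, let $\kappa_\sigma(x)\in\{0,1\}^r$ indicate the coordinates where $x_i+c_i(x_1,\dots,x_{i-1})\ge n_i$. Define a bijection of $\tilde X$ by
$$\tilde\sigma(x,e)=(\sigma(x),\ e+\kappa_\sigma(x)).$$
On inner points, $\tilde\sigma$ adds to each integer coordinate an amount that depends only on the earlier coordinates. So it is increasing there. The same holds for $(x,e)\mapsto(x,e+u)$ with $u\in U$.

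For a pair $\omega=(\nu,u)\in\mathbb Z_R\times U$, put $\varphi_{\omega,i}=\tilde\sigma_{\nu,i}$ for $i\le q$, and $\varphi_{\omega,q+1}(x,e)=(x,e+u)$. Note that $\varphi_{\omega,1}$ is the identity. Given $\tilde A:\tilde X\to\Sigma$ and $\tilde x=(x,e)$, the *test* $(\omega,\tilde x)$ reads the $q+1$ symbols $\tilde A(\varphi_{\omega,i}(\tilde x))$. It accepts if the first $q$ form a word of $C_{\nu,x}$ and the last equals the first.

If the formula is satisfiable, an assignment that ignores $e$ passes all the tests. We claim that otherwise every $\tilde A$ fails a fraction $\mu\ge\varepsilon_1$ of them.

Let $\delta(x,e)=\Pr_{u}[\tilde A(x,e)\ne\tilde A(x,e+u)]$. Its average is at most $\mu$. For $\kappa\in\{0,1\}^r$ we have $|U\cap(U+\kappa)|\ge|U|/2$, and therefore
$$\tilde A(z,e)\ne\tilde A(z,e+\kappa)\quad\Longrightarrow\quad\delta(z,e)+\delta(z,e+\kappa)\ge1/2 .$$
For a shift $\sigma$ and uniform $(x,e)$, both $(\sigma(x),e)$ and $\tilde\sigma(x,e)$ are uniform. By Markov's inequality, $\tilde A$ differs at these two points with probability at most $4\mu$. So, on average over $e$, the assignment $x\mapsto\tilde A(x,e)$ has at most a fraction $(4q+1)\mu$ of rejected views in the system of Lemma 11. This proves the claim.

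**The graph.** We use the consistency graph of Feige et al. [14], with expander replacement as in [21]. The fact that replacement preserves monotonicity is due to Dvir and Wigderson [11].

Order the pairs $\omega$, and place on them the expander of Theorem 1, with maps $h_1,\dots,h_{D_0}$. The vertices of $G$ are the triples $(\omega,\tilde x,a)$ such that the test $(\omega,\tilde x)$ accepts $a\in\Sigma^{q+1}$. They are ordered lexicographically. We join $(\omega,\tilde x,a)$ to the following triples, whenever they are vertices:

- $(\omega,\tilde x,a')$, if $a'\neq a$;
- $(\omega,\varphi_{\omega,i}(\tilde x),a')$, if $\tilde x$ is inner and $a'_1\ne a_i$;
- $(h_j(\omega),\tilde x,a')$, if $a_1'\ne a_1$.

We delete the vertices that receive a loop. For fixed $a$, $a'$, and $i$ or $j$, each rule is an increasing partial map. So $G$ is $D$-monotone for a constant $D$.

Let $t$ be the number of tests, so that $|V(G)|=O(t)$. If the formula is satisfiable, the words read from an assignment passing all the tests give an independent set of size $t$.

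Suppose it is unsatisfiable, and take an independent set of size $(1-\beta)t$. It labels a fraction $1-\beta$ of the tests with one word each. Fix $\tilde x$, and group the labelled tests $(\omega,\tilde x)$ into classes according to the first symbol of their label. Let $\tilde A(\tilde x)$ be the symbol of a largest class, or any symbol if there is no class.

Every other class $S$ contains at most half of the pairs $\omega$. So it has at least $c|S|$ outside neighbours in the expander. By the third rule these are unlabelled, and each is adjacent to at most $2D_0$ classes. Call a test $(\omega,\tilde x)$ *bad* if it is unlabelled or its label does not start with $\tilde A(\tilde x)$. The fraction of bad tests is then at most $(1+2D_0/c)\beta$.

If $\tilde x$ is inner and none of the tests $(\omega,\varphi_{\omega,i}(\tilde x))$ is bad, the second rule shows that the label of $(\omega,\tilde x)$ is the word it reads from $\tilde A$. So $\tilde A$ passes that test. Hence
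$$\varepsilon_1\le\varepsilon_1/2+(q+1)(1+2D_0/c)\beta,$$
and $\beta$ is bounded below by a positive constant. ∎

## 4 An Approximation Scheme for Small Coordinates

Our horns change scale with every beam that they emit. We now show that this cannot be avoided: with $b$-bit coordinates, $O(b)$ guards can replace everything that is seen across a suitable diagonal.

**Cuts and atoms.** The vertical lines through the vertices divide $P$ into trapezoids, some of which may be triangles. Consecutive trapezoids meet in a vertical segment of positive length, called a *door*. In the continuous and point variants, we declare both endpoints of every door to be vertices. This does not change the problem, and all coordinates remain rationals of $O(b)$ bits.

An endpoint of a door that is a vertex is a *floor post* or a *ceiling post*, according to whether it is the lower or the upper endpoint. Every door has a post. A non-vertical line *respects* a floor post if it passes on or above it, and a ceiling post if it passes on or below it.

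A point of $P$ is *generic* if it lies on no line through two vertices and on no vertical line through a vertex. The floor and the ceiling are straight between the abscissae of their posts, which gives the following criterion.

> (∗) A post sees a generic point if the line through them respects all the posts whose abscissa lies strictly between theirs.

List the posts from left to right, with the floor post first when a door has two. A *cut* is a segment joining two consecutive posts of opposite types. Each cut is a door or lies within one trapezoid. The cuts do not cross, and they divide $P$ into a sequence of *atoms*.

A *piece* is a union of consecutive atoms. A segment of $P$ with both ends in a piece stays in that piece. For a piece $Q$, let $\mathrm{opt}(Q)$ be the fewest guards that see $Q$, using only positions in $Q$ that the variant allows in $P$.

**Lemma 12.** *There is a constant $C$ such that, for every piece $Q$ and every cut $e$ bounding $Q$, some set of at most $Cb$ vertices of $Q$ sees all the generic points of $Q$ that see a point of $e$.*

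*Proof.* After a half-turn if necessary, $e$ is the left cut of $Q$. Call a post *active* if it is an endpoint of $e$ or comes later in the list. Select those of the first three active posts that lie in $Q$. They include both endpoints of $e$.

Call a generic point of $Q$ *relevant* if it sees a point of $e$ but neither endpoint. A relevant point lies in a trapezoid to the right of $e$. For any trapezoid $T$ to the right of $e$, let
$$K(T)=\{(a,h) : \text{the line }y=ax+h\text{ respects all active posts on or left of the left door of }T\}.$$
This is a convex polyhedron, and it grows as $T$ moves to the left. If $T$ contains a generic point of $Q$, the posts defining $K(T)$ are vertices of $Q$.

Let $p\in T$ be relevant, and let $\ell_p$ be a line of sight from $p$ to $e$. It passes through all the doors between $e$ and $p$, and it separates the two endpoints of $e$. Hence $\ell_p\in K(T)$.

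*The unbounded case.* Suppose $K(T)$ is unbounded. A direction of recession is a nonzero affine function that is nonnegative at the abscissae of the defining floor posts and nonpositive at those of the defining ceiling posts. So, up to exchanging floor and ceiling, none of these floor posts is strictly to the right of one of these ceiling posts.

The rightmost defining floor post $v$ is then among the first three active posts. For a relevant $p\in T$, the segment $vp$ lies on or below $\ell_p$, and there is no floor post between its ends. By (∗), $v$ sees $p$.

*The bounded case.* Let $T_1$ be the rightmost trapezoid with a relevant point; if there is none, we are done. The set $K(T_1)$ has nonempty interior. Indeed, if it were a single point, a relevant point would lie on a line through two posts. If it were one-dimensional, a floor post would coincide with a ceiling post.

Suppose $T_i$ is to the right of $e$ and $K(T_i)$ is bounded. A post with abscissa $x$ gives a constraint whose boundary has direction $(1,-x)$. Floor posts bound $h$ from below, and ceiling posts bound it from above. Consider the vertices $\ell^-$ and $\ell^+$ of $K(T_i)$ with smallest and largest $a$.

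- The two sides at $\ell^-$ come from a ceiling post $c^-$ and a floor post $f^-$ with $x(c^-)<x(f^-)$.
- The two sides at $\ell^+$ come from a floor post $f^+$ and a ceiling post $c^+$ with $x(f^+)<x(c^+)$.

Put $\xi_i=\max(x(c^-),x(f^+))$, and select $c^-$, $f^-$ and $f^+$. We claim that they see every relevant point $p$ with $x(p)>\xi_i$ that lies in $T_i$ or to its left.

If $p$ is on or above $\ell^+$, the segment $f^+p$ lies weakly above $\ell^+$ and weakly below $\ell_p$. Both lines respect the posts between its ends, so (∗) applies. If $p$ is on or below $\ell^-$, then $c^-$ sees $p$ symmetrically. Otherwise, the segment from $p$ to $f^-$ lies weakly above $\ell^-$ and weakly below $\ell^+$, and (∗) applies again. This proves the claim.

Let $T_{i+1}$ be the trapezoid whose right door is at $\xi_i$, and repeat. We stop when the trapezoid is no longer to the right of $e$, or when its polyhedron is unbounded. At that point all relevant points are seen.

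*The number of steps.* Let $I_i$ be one of the intervals $[x(c^-),x(f^-)]$ and $[x(f^+),x(c^+)]$ that starts at $\xi_i$. The posts defining $K(T_{i+1})$ are strictly to the left of $\xi_i$, so the intervals $I_i$ are pairwise disjoint. The polygon $K(T_i)$ has a corner whose unoriented directions are exactly those of the vectors $(1,-x)$ with $x\in I_i$. After any affine change of coordinates, the angles of these corners therefore sum to at most $\pi$.

Consider those polygons $K(T_i)$ whose area lies in a range $[A,2A]$. They are nested. By John's theorem, we may change coordinates so that the smallest contains the unit disc and lies in the concentric disc of radius 2. Then they all contain the unit disc and have area at most $8\pi$.

A vertex at distance $R$ from the origin spans a triangle of area $R$ with a diameter of the unit disc, so $R\le8\pi$. Its angle is thus at least $2\arcsin(1/(8\pi))\ge1/(4\pi)$. Hence the range contains at most $4\pi^2$ polygons.

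Finally, the vertices of each $K(T_i)$ have rational coordinates of $O(b)$ bits. So its area lies between $2^{-O(b)}$ and $2^{O(b)}$, and there are $O(b)$ steps. ∎

**Corollary 13.** *If $h$ cuts divide $P$ into pieces $Q_0,\dots,Q_h$, then $\sum_i\mathrm{opt}(Q_i)\le\mathrm{opt}(P)+2Cbh$.*

*Proof.* Take an optimal solution for $P$, and give each guard that is not on one of the $h$ cuts to its piece. A point of $Q_i$ that is not seen by the guards of $Q_i$ sees a point of a cut bounding $Q_i$. Add the vertices of Lemma 12 on both sides of each cut. The guards of $Q_i$ now see all its generic points. These are dense, and the region seen by finitely many guards is closed. ∎

**Two subroutines.** First, we can decide whether $\mathrm{opt}(Q)\le k$, and if so find an optimal solution, in time $n^{O(k)}b^{O(1)}$. In the discrete variant this is exhaustive search. In the other two variants we use quantifier elimination [3], as in Efrat and Har-Peled [12]. The existence of $k\le n$ guards is expressed with $2k$ existential variables, two universal variables, and polynomially many polynomials of constant degree. The guards are returned with algebraic coordinates.

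Second, we can $(1+\varepsilon)$-approximate $\mathrm{opt}(Q)$ for an atom $Q$ in time $n^{O(1/\varepsilon^2)}b^{O(1)}$. In the continuous and point variants, atoms are convex and need one guard.

In the discrete variant, the posts listed between two consecutive cuts all have the same type, say floor. The same holds before the first cut and after the last one. So the atom is bounded by a single ceiling edge and by a terrain below it. A guard that sees a point of this terrain also sees every point of the atom vertically above it. It is therefore enough to guard the terrain from its vertices. Each vertex sees a connected part of each edge, so $O(n^2)$ target points suffice, and the PTAS of Gibson et al. [17] applies.

*Proof of Theorem 5.* Let $k=\lceil2Cb+4Cb/\varepsilon\rceil$. Starting from the left, repeatedly split off the shortest run of atoms whose union needs more than $k$ guards. This gives $h$ *heavy* pieces and possibly a remainder that needs at most $k$ guards. By Corollary 13, $hk\le\mathrm{opt}(P)+2Cbh$, and so $4Cbh\le\varepsilon\,\mathrm{opt}(P)$.

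Separate the last atom from each heavy piece, and solve it with the second subroutine. Every other piece needs at most $k$ guards, and we solve it exactly with the first. We have used at most $2h$ cuts. By Corollary 13 again, the total number of guards is at most
$$(1+\varepsilon)\big(\mathrm{opt}(P)+4Cbh\big)\le(1+\varepsilon)^2\,\mathrm{opt}(P).$$
The running time is $n^{O(b/\varepsilon+1/\varepsilon^2)}$. Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof. ∎

## 5 Perspectives

Unless P = NP, the PTAS for terrain guarding does not extend to two terrains facing each other, even orthogonal ones. The hardness requires large coordinates, since polynomially bounded ones allow a quasi-polynomial time scheme. Our reduction does not cover point guards, who could stand where two beams cross inside the room. The inapproximability constant it gives is also very close to 1. We leave two questions.

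1. For polynomially bounded coordinates, can the scheme of Theorem 5 be improved to a PTAS?
2. What is the best polynomial-time approximation ratio for vertex guards in monotone polygons?

## References

[1] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45, 1998.

[2] S. Ashur, O. Filtser, M. J. Katz, R. Saban. Terrain-like graphs: PTASs for guarding weakly-visible polygons and terrains. *Comput. Geom.* 101, 2022.

[3] S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. *J. ACM* 43, 1996.

[4] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. *SIAM J. Comput.* 36, 2006.

[5] É. Bonnet, M. Dumas, J. Duron. Independent Set hardness in graphs of bounded twin-width and low-radius merge-width. arXiv:2607.00244, 2026.

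[6] É. Bonnet, P. Giannopoulos. Orthogonal Terrain Guarding is NP-complete. *J. Comput. Geom.* 10(2), 2019.

[7] J. Bourgain, A. Yehudayoff. Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders. *Geom. Funct. Anal.* 23, 2013.

[8] I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54, 2007.

[9] I. Dinur, O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. *SIAM J. Comput.* 36, 2006.

[10] V. Dujmović, A. Sidiropoulos, D. R. Wood. Layouts of expander graphs. arXiv:1501.05020, 2015.

[11] Z. Dvir, A. Wigderson. Monotone expanders: constructions and applications. *Theory Comput.* 6, 2010.

[12] A. Efrat, S. Har-Peled. Guarding galleries and terrains. *Inf. Process. Lett.* 100, 2006.

[13] S. Eidenbenz, C. Stamm, P. Widmayer. Inapproximability results for guarding polygons and terrains. *Algorithmica* 31, 2001.

[14] U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43, 1996.

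[15] K. Friedl, M. Sudan. Some improvements to total degree tests. *ISTCS*, 1995. arXiv:1307.3975.

[16] S. Friedrichs, M. Hemmer, J. King, C. Schmidt. The continuous 1.5D terrain guarding problem: discretization, optimal solutions, and PTAS. *J. Comput. Geom.* 7, 2016.

[17] M. Gibson, G. Kanade, E. Krohn, K. Varadarajan. Guarding terrains via local search. *J. Comput. Geom.* 5, 2014.

[18] M. J. Katz. A PTAS for vertex guarding weakly-visible polygons. arXiv:1803.02160, 2018.

[19] J. King, E. Krohn. Terrain guarding is NP-hard. *SIAM J. Comput.* 40, 2011.

[20] E. Krohn, B. J. Nilsson. Approximate guarding of monotone and rectilinear polygons. *Algorithmica* 66, 2013.

[21] C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43, 1991.
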